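\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\lk}{lk}
\newcommand{\RR}{\mathbb R}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{\textbf{Forced Rainbow Facets in Sperner's Lemma}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Kaiser, Stehl\'{\i}k and \v{S}krekovski answered a question of Gallai by
  showing that, for $d\geq3$, a triangulation of the $d$-simplex may have a
  facet which is never the only rainbow facet of a Sperner labelling. We show
  that one rainbow facet can force as many others as possible, up to a constant
  factor: for every $d\geq 3$, there are arbitrarily large triangulations in
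  which a positive proportion of all facets are rainbow as soon as one
  particular facet is.

  For triangulations with $n$ vertices, the largest number of rainbow facets
  that one facet can force has order $n^{(d-1)/2}$ when $d$ is odd; for even $d$
  we determine it within a factor of $O(\sqrt n)$. Our triangulations are
  piecewise linear, with the faces of the simplex as induced subcomplexes, but
  need not be rectilinear. We also prove the conjecture of Kaiser,
  Stehl\'{\i}k and \v{S}krekovski that every facet of a triangulation associated
  with a cyclic polytope is the only rainbow facet of some Sperner labelling.
\end{abstract}

\section{Introduction}

Sperner's lemma~\cite{Spe28}, the combinatorial counterpart of Brouwer's fixed
point theorem, concerns a triangulation $K$ of the simplex $\Delta^d$ with
corners $v_1,\ldots,v_{d+1}$ (definitions are given in
Section~\ref{sec:terminology}). In a \emph{Sperner labelling}, each vertex of $K$
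receives a label $i$ such that $v_i$ is a corner of the smallest face of
$\Delta^d$ containing that vertex. A simplex is \emph{rainbow} if no label is
repeated on it.

\begin{theorem}[Sperner's lemma]
  Every Sperner labelling of a triangulation of $\Delta^d$ has an odd number of
  rainbow facets.
\end{theorem}

Gallai encoded the existence of a rainbow facet in the chromatic number of a
graph $G_K$, and asked in 1969 whether this graph is
critical~\cite[Problem~9.14]{JT95}. If it is, then every facet of $K$ is the only
rainbow facet of some Sperner labelling. This holds for $d\leq2$. Kaiser,
Stehl\'{\i}k and \v{S}krekovski~\cite{KSS} proved that it fails in all higher
dimensions.

\begin{theorem}[\cite{KSS}]\label{thm:kss}
  For each $d\geq3$, infinitely many triangulations of $\Delta^d$ have a facet
  that is not the only rainbow facet of any Sperner labelling.
\end{theorem}

To measure the failure, let $r(K,\sigma)$ be the least number of rainbow facets
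in a Sperner labelling of $K$ in which the facet $\sigma$ is rainbow. (Such a
labelling always exists.) Thus $r(K,\sigma)=1$ for $d\leq2$, and
Theorem~\ref{thm:kss} says that $r(K,\sigma)\geq3$ is possible for $d\geq3$. We
know of no earlier work on the following question.

\begin{problem}\label{prob:large}
  How large can $r(K,\sigma)$ be in a given dimension? Is it bounded?
\end{problem}

The examples in~\cite{KSS} are derived from a triangulation of $\Delta^3$ whose
boundary is not subdivided, and for such triangulations $r(K,\sigma)$ is bounded.
Indeed, make $\sigma$ rainbow and give label $1$ to all other interior vertices.
Each of the labels $2,\ldots,d+1$ is used at most twice, so there are at most
$2^{d+1}$ rainbow facets. Our main result, proved in Section~\ref{sec:main}, shows
that in general the trivial upper bound has the right order.

\begin{theorem}\label{thm:main}
  There is an absolute constant $c>0$ with the following property. For every
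  $d\geq3$, there are infinitely many triangulations $K$ of $\Delta^d$ with a
  facet $\sigma$ such that $r(K,\sigma)\geq cm$, where $m$ is the number of
  facets of $K$.
\end{theorem}

The rainbow facets here are really due to $\sigma$, since every triangulation has
a Sperner labelling with just one (Observation~\ref{obs:max}).

One can also ask Problem~\ref{prob:large} in terms of vertices. Let $R_d(n)$ be the
maximum of $r(K,\sigma)$ over triangulations of $\Delta^d$ with at most $n$
vertices. Section~\ref{sec:vertices} contains the proof of the next theorem.

\begin{theorem}\label{thm:vertices}
  For every fixed $d\geq3$,
  \[
    R_d(n)=\Omega\bigl(n^{\lfloor (d-1)/2\rfloor}\bigr)
    \qquad\text{and}\qquad
    R_d(n)=O\bigl(n^{(d-1)/2}\bigr).
  \]
  In particular, $R_d(n)=\Theta(n^{(d-1)/2})$ when $d$ is odd.
\end{theorem}

As in~\cite{KSS}, triangulations are defined up to homeomorphism. We require in
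addition that the faces of $\Delta^d$ be induced subcomplexes, as they are in any
triangulation by straight simplices. Unlike the basic example of~\cite{KSS}, ours
do not come with a realisation by straight simplices inside $\Delta^d$. For that
narrower class we obtain a linear lower bound only when the labels on $\sigma$ are
prescribed (Proposition~\ref{prop:straight}).

Finally, deleting a facet from the boundary of a simplicial $(d+1)$-polytope gives
a triangulation of $\Delta^d$, said to be \emph{associated} with the polytope. In
Section~\ref{sec:cyclic} we prove the conjecture with which~\cite{KSS} ends.

\begin{theorem}\label{thm:cyclic}
  If $K$ is associated with a cyclic polytope, then $r(K,\sigma)=1$ for every
  facet $\sigma$ of $K$.
\end{theorem}

\section{Terminology and preliminary results}
\label{sec:terminology}

We use~\cite{RS72} for piecewise linear (PL) topology and~\cite{Zie95} for
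polytopes. Complexes are finite and simplicial, and a simplex is identified with
its vertex set. We write $\rho+v$ for $\rho\cup\{v\}$, $\star$ for the join and
$\lk$ for the link. The complex $S-U$ arises from $S$ by deleting the vertices in
$U$. A subcomplex is \emph{induced} if it contains every simplex all of whose
vertices it contains. Subdivisions of simplices are stellar. An induced subcomplex
remains induced when an edge of the ambient complex is subdivided.

For $W\subseteq[d+1]=\{1,\ldots,d+1\}$, put $\ov W=[d+1]\setminus W$. A
\emph{triangulation of $\Delta^d$} is a complex $K$ with a homeomorphism
$|K|\to\Delta^d$ under which each face $\operatorname{conv}\{v_i:i\in W\}$
corresponds to an induced subcomplex $K_W$. These are the \emph{vertex-induced}
subdivisions of~\cite{Ath}. The \emph{list} $L(u)$ of a vertex $u$ is the smallest
$W$ with $u\in K_W$, and $L(\rho)$ is the union of the lists of the vertices of
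$\rho$. A Sperner labelling picks a label from each list. Since
$\rho\in K_{L(\rho)}$, we have $|L(\rho)|\geq|\rho|$ for every simplex $\rho$. By
Hall's theorem, any facet can therefore be made rainbow.

\begin{observation}\label{obs:max}
  The labelling $u\mapsto\max L(u)$ has exactly one rainbow facet.
\end{observation}

\begin{proof}
  The vertices with label at most $d$ are those of $K_{[d]}$, and each facet of
  $K_{[d]}$ lies in exactly one facet of $K$. As $K_{[d]}$ is induced, this gives a
  bijection between the rainbow facets of $K_{[d]}$ and those of $K$. Use
  induction on $d$.
\end{proof}

The cone over $K$ is a triangulation of $\Delta^{d+1}$ whose apex is the only
vertex that can receive label $d+2$. This gives the following observation, also
used in~\cite{KSS}.

\begin{observation}\label{obs:cone}
  Taking the cone over $K$ and $\sigma$ adds one vertex, and changes neither the
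  number of facets nor $r(K,\sigma)$.
\end{observation}

We will need a theorem of Adiprasito and Pat\'akov\'a~\cite[Theorem~2]{AP}, which
we state for spheres.

\begin{theorem}[\cite{AP}]\label{thm:ap}
  A complex $Y$ that has a PL embedding in $S^d$ is a subcomplex of a PL
  $d$-sphere.
\end{theorem}

We may assume that $Y$ is induced in this sphere, by subdividing all simplices
outside $Y$ in order of decreasing dimension.

An edge $uv$ satisfies the \emph{link condition} if
$\lk(u)\cap\lk(v)=\lk(uv)$. Contracting such an edge in a PL $d$-sphere gives a
PL $d$-sphere~\cite[Theorem~1.4]{Nev07}. The next lemma is known
(see~\cite{AP,Mel}); we include the short proof.

\begin{lemma}\label{lem:contract}
  If $Y$ has a PL embedding in $S^d$, then so does the complex obtained by
  contracting an edge $uv$ that satisfies the link condition in $Y$.
\end{lemma}

\begin{proof}
  Let $Y$ be induced in a PL $d$-sphere, and once more subdivide all simplices
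  outside $Y$ in order of decreasing dimension. A simplex of the new sphere
  consists of some $\rho\in Y$ and the barycentres of simplices
  $\alpha_1\subset\cdots\subset\alpha_j$ outside $Y$, with $\rho\subset\alpha_1$.
  Suppose it lies in $\lk(u)\cap\lk(v)$. If $j=0$, it lies in $\lk(uv)$ by
  assumption. If $j\geq1$, then $\rho+u+v\subseteq\alpha_1$, so $\rho+u+v\in Y$,
  and again it lies in $\lk(uv)$. Hence $uv$ can be contracted in the sphere.
\end{proof}

\section{Relation to triangulated spheres}
\label{sec:spheres}

Our constructions take place in a sphere with a distinguished facet
$\tau=\{w_1,\ldots,w_{d+1}\}$. Being adjacent to $w_i$ will mean lying in the face
of $\Delta^d$ opposite to $v_i$. We write $w_I=\{w_i:i\in I\}$.

\begin{lemma}\label{lem:ball}
  Let $S$ be a PL $d$-sphere with a facet $\tau$ such that every $\lk(w_i)$ is
  induced. Then $S-\tau$ is a triangulation of $\Delta^d$ in which $L(u)$ is the
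  set of all $i$ such that $u$ is not adjacent to $w_i$.
\end{lemma}

\begin{proof}
  We first prove the following by induction on $|\alpha|$. If $\alpha$ is a
  non-empty simplex of a PL $d$-sphere $S$ and the vertices of $\alpha$ have
  induced links, then $S-\alpha$ is a PL $d$-ball, and its boundary consists of
  those of its simplices that lie in the link of a vertex of $\alpha$.

  For $|\alpha|=1$ this is Newman's theorem that the closed complement of a PL
  $d$-ball in a PL $d$-sphere is a ball. Otherwise, write $\alpha=\beta+w$. The
  vertices of $\beta$ have induced links in the sphere $\lk(w)$ as well. By
  induction, $B=S-\beta$ is a $d$-ball and $D=\lk(w)-\beta$ is a $(d-1)$-ball.
  For $\rho\in D$ and $w'\in\beta$, we have $\rho+w'\in S$ if and only if
  $\rho+w+w'\in S$, because $\lk(w)$ is induced. Hence
  $D\cap\partial B=\partial D$, and the ball $w\star D$ meets $\partial B$ in the
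  $(d-1)$-ball $w\star\partial D$. Removing $w\star D$ from $B$ is thus a shelling
  in the sense of~\cite[Chapter~3]{RS72}. It leaves the ball $B-w$, with boundary
  $(\partial B-w)\cup D$, as required.

  For $\emptyset\neq W\subseteq[d+1]$, the link of $w_{\ov W}$ is a
  $(|W|-1)$-sphere, induced by the common neighbours of the vertices of
  $w_{\ov W}$. Applying the above to its facet $w_W$, we see that
  $K_W:=\lk(w_{\ov W})-w_W$ is an induced $(|W|-1)$-ball whose boundary is the
  union of the complexes $K_{W\setminus\{i\}}$, $i\in W$. Here $K_\emptyset$ has no
  vertices, and $K_W\cap K_{W'}=K_{W\cap W'}$. A homeomorphism onto $\Delta^d$ can
  now be built face by face, in order of increasing dimension.
\end{proof}

The next lemma allows us to prescribe lists at the cost of a constant factor in
size.

\begin{lemma}\label{lem:lists}
  Let $S$ be a PL $d$-sphere with a facet $\tau$, let $V$ be a set of vertices
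  disjoint from $\tau$, and assign a set $L(u)\subseteq[d+1]$ to each $u\in V$.
  Suppose that
  \begin{equation}\label{eq:lists}
    \rho\cup w_{\ov{L(\rho)}}\in S
    \quad\text{for every non-empty simplex $\rho\subseteq V$.}
  \end{equation}
  Then some triangulation $K$ of $\Delta^d$ contains the subcomplex induced by $V$,
  and gives each $u\in V$ the list $L(u)$. The numbers of vertices and of facets of
  $K$ exceed those of $S$ by at most a factor depending on $d$.
\end{lemma}

\begin{proof}
  To \emph{detach} a neighbour $u\notin\tau$ from $w_i$ is to subdivide the edge
  $uw_i$. This destroys only simplices containing $uw_i$, and every new simplex
  contains the new vertex. We perform two rounds, each with stages
  $i=1,\ldots,d+1$.

  In stage $i$ of the first round, detach from $w_i$ all its neighbours $u\in V$
  with $i\in L(u)$. From then on, $u\in V$ is adjacent to $w_i$ exactly when
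  $i\notin L(u)$. In stage $i$ of the second round, detach from $w_i$ all the
  neighbours outside $V\cup\tau$ that it has at the start of the stage. Neither
  round affects $\tau$, the subcomplex induced by $V$, or the simplices
  in~\eqref{eq:lists}.

  We claim that $\lk(w_i)$ is induced after stage $i$ of the second round. Let
  $\rho$ be a simplex all of whose vertices are then adjacent to $w_i$. Suppose
  first that $\rho\subseteq V\cup\tau$. Then $\rho+w_i$ is a face of $\tau$ or of
  the simplex that~\eqref{eq:lists} provides for $\rho\cap V$.

  Otherwise $\rho$ contains a vertex created in this stage. Let $u'$ be the last
  such vertex, created by subdividing $uw_i$. Immediately after this subdivision,
  $\rho$ was a simplex containing $u'$ but not $u$, so $\rho+w_i$ was a simplex
  too. It survives the rest of the stage, as no vertex of $\rho$ is detached. This
  proves the claim.

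  Later stages subdivide edges not containing $w_i$, so $\lk(w_i)$ stays induced,
  and Lemma~\ref{lem:ball} yields $K$. Each stage at most doubles the number of
  vertices. During stage $i$, the link of $w_i$ changes only by renaming vertices,
  so the number of facets is multiplied by at most $d+1$.
\end{proof}

Call a complex $Y$ a \emph{template} if it has a PL embedding in $S^d$ and its
vertex set is partitioned into two $d$-simplices $\sigma,\tau$ and a number of
edges, called \emph{blocks}. Let $Y_N$ be obtained by subdividing each block into
a path with $N$ vertices. An assignment of lists to the vertices of these paths is
\emph{admissible} if the following holds for every non-empty simplex $\rho\in Y_N$
consisting of path vertices: the blocks whose paths meet $\rho$, together with
$w_{\ov{L(\rho)}}$, form a simplex of $Y$.

\begin{proposition}\label{prop:template}
  Fix a template $Y$. For any admissible lists on $Y_N$, there is a triangulation
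  $K$ of $\Delta^d$ with $O(N)$ vertices that contains $Y_N-\tau$ and gives the path
  vertices these lists. If no two blocks form a simplex of $Y$, then $K$ has $O(N)$
  facets.
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm:ap}, $Y$ is an induced subcomplex of a PL $d$-sphere that
  does not depend on $N$. Subdivide the blocks in this sphere. The resulting
  sphere contains $Y_N$ as an induced subcomplex and has $O(N)$ vertices. It has
  $O(N)$ facets if no simplex contained two blocks. Let $V$ be the vertex set of
  $Y_N-\tau$, and give the vertices of $\sigma$ the list $[d+1]$.
  Condition~\eqref{eq:lists} is trivial if $\rho$ meets $\sigma$, and follows from
  admissibility otherwise. Apply Lemma~\ref{lem:lists}.
\end{proof}

\section{Proof of the main result}
\label{sec:main}

In this section $d=3$, and labels and the indices of the vertices $w_i$ are taken
modulo $4$. The source of rainbow facets is the following configuration of three
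consecutive path vertices.

\begin{lemma}\label{lem:gadget}
  Let $P$ be a path whose four vertices are labelled $i,\,i+2,\,i+1,\,i+3$ in this
  order. Let $xyz$ be a disjoint path whose vertices have labels in $\{i+2,i+3\}$,
  $\{i+3,i\}$ and $\{i,i+1\}$, respectively. Then the join of the two paths
  contains a rainbow tetrahedron.
\end{lemma}

\begin{proof}
  An edge labelled $\{i+1,i+3\}$, $\{i,i+3\}$ or $\{i,i+2\}$ forms a rainbow
  tetrahedron with the first, second or third edge of $P$, respectively. If $y$ has
  label $i$, then $xy$ is such an edge. If $y$ has label $i+3$, then $yz$ is.
\end{proof}

We do not know in advance how $\sigma$ will be labelled, so we use twelve families
of such configurations. Let $\sigma=\{s_1,s_2,s_3,s_4\}$, and consider the paths
\[
  P_1=s_1s_2s_3s_4,\qquad P_2=s_2s_3s_1s_4,\qquad P_3=s_3s_1s_2s_4
\]
in $\sigma$ and the four paths $Q_i=w_iw_{i+1}w_{i+2}w_{i+3}$ in $\tau$. Take a
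block $E_{ij}$ for each $i\in[4]$ and $j\in[3]$. Let $Y$ be the union of $\sigma$,
$\tau$ and the twelve complexes $E_{ij}\star(Q_i\cup P_j)$.

\begin{lemma}\label{lem:embed3}
  The complex $Y$ has a PL embedding in $S^3$.
\end{lemma}

\begin{proof}
  Place $\sigma$ and $\tau$ as disjoint tetrahedra in $S^3$, with disjoint outer
  collars. Each $P_j$ runs two thirds of the way around the triangle $s_1s_2s_3$,
  always in the same direction, and then goes to $s_4$. The three paths can
  therefore be pushed apart on $\partial\sigma$ into the arms of a spiral: each
  drifts towards the side of $s_4$ while going around the triangle, and stops just
  short of $s_4$. Replace each arm by four parallel arcs. We obtain a PL homotopy
  $h_t$ of twelve paths in $\partial\sigma$ such that $h_0$ gives four copies of
  each $P_j$, and $h_t$ gives twelve disjoint arcs for every $t>0$.

  The track of this homotopy in the collar consists of twelve discs. Each meets
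  $\sigma$ in a path $P_j$ on its boundary, and the discs are disjoint outside
  $\sigma$. The same can be done for three copies of each $Q_i$, by moving them
  onto twelve parallel copies of the cycle $w_1w_2w_3w_4$ in $\partial\tau$. Join
  the discs in pairs by disjoint bands in the region between the collars. This gives
  discs $D_{ij}$, disjoint outside $\sigma\cup\tau$, such that $D_{ij}$ meets
  $\sigma\cup\tau$ in the two boundary arcs $P_j$ and $Q_i$.

  Thicken the interior of each $D_{ij}$ to obtain a $3$-ball $B_{ij}$ with equator
  $\partial D_{ij}$, creating no new intersections. Triangulate $\partial D_{ij}$ as
  a cycle $C$ containing $P_j$ and $Q_i$. The join $E_{ij}\star C$ is also a $3$-ball
  with equator $C$, so the identity on $C$ extends to a PL homeomorphism
  $E_{ij}\star C\to B_{ij}$. These homeomorphisms embed $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
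  By Observation~\ref{obs:cone}, we may assume $d=3$. Along the path that replaces
  $E_{ij}$ in $Y_N$, repeat the lists
  \[
    \{i+2,i+3\},\quad\{i+3,i\},\quad\{i,i+1\}
  \]
  periodically. Their complements index the three edges of $Q_i$, and vertices of
  different paths are not adjacent, so the lists are admissible.
  Proposition~\ref{prop:template} gives a triangulation $K$ with $O(N)$ vertices and
  facets.

  Consider a Sperner labelling of $K$ in which $\sigma$ is rainbow. The pairs of end
  edges of $P_1,P_2,P_3$ are the three perfect matchings of $\sigma$. Hence the end
  edges of some $P_j$ are labelled $\{1,3\}$ and $\{2,4\}$. Its middle edge joins an
  odd label to an even one, so it is labelled $\{i+1,i+2\}$ for some $i$. Read in
  the appropriate direction, $P_j$ is then labelled $i,\,i+2,\,i+1,\,i+3$. By
  Lemma~\ref{lem:gadget}, every period of the path replacing $E_{ij}$ gives a
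  rainbow facet, and different periods give different facets. Thus
  $r(K,\sigma)\geq\lfloor N/3\rfloor$. Letting $N$ grow completes the proof.
\end{proof}

In the next result, the same configuration is realised with straight simplices.

\begin{proposition}\label{prop:straight}
  For every $N$, there is a triangulation of $\Delta^3$ by straight simplices with
  $3N+8$ vertices, an interior facet $\sigma$, and a rainbow labelling of $\sigma$
  such that every Sperner labelling extending it has at least $N$ rainbow facets.
\end{proposition}

\begin{proof}
  The midpoints of $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_1$ are the vertices of a
  parallelogram. Choose affine coordinates $(t,\alpha,\beta)$ in which it lies in
  the plane $\beta=0$, the midpoint of $v_2v_3$ has $\alpha<0$, the other three have
  $\alpha>0$, and the points $(j,0,0)$, $j\in[4]$, are interior to $\Delta^3$. Fix
  small numbers $0<\theta_1<\cdots<\theta_{3N}$. Choose $x_i$ in the half-plane
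  $\beta=\theta_i\alpha$, $\alpha>0$, taking these points periodically on the edges
  $v_3v_4$, $v_4v_1$, $v_1v_2$. Put $s_j=(j,-\delta j^2,\delta^2j^3)$ for small
  $\delta>0$. Lift the points $s_j$ to height $0$, and the points $x_i$ and the
  corners to height $\sqrt{\alpha^2+\beta^2}$. Then $\sigma=\{s_1,\ldots,s_4\}$ is a
  facet of the lower convex hull.

  Let $g$ be the linear function of $(\alpha,\beta)$ that agrees with the height at
  $x_i$ and $x_{i+1}$. It is strictly below the height at the corners and at all
  other points $x_l$, and its coefficient $\gamma$ of $\alpha$ is positive. The
  affine function that agrees with the height at $x_i,x_{i+1},s_j,s_{j+1}$ is
  $g+O(\delta)$. Its value at $s_l$ is $-\gamma\delta(l-j)(l-j-1)+O(\delta^2)$, which
  is negative for $l\notin\{j,j+1\}$. So these four points also form a facet of the
  lower hull.

  After a generic perturbation of the heights, the lower hull projects to a
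  triangulation containing $\sigma$ and the join of the paths $s_1s_2s_3s_4$ and
  $x_1\cdots x_{3N}$. Label $s_1,s_2,s_3,s_4$ by $1,3,2,4$ and apply
  Lemma~\ref{lem:gadget}.
\end{proof}

\begin{problem}
  Is $r(K,\sigma)$ unbounded, in some fixed dimension, for triangulations by
  straight simplices?
\end{problem}

\section{Dependence on the number of vertices}
\label{sec:vertices}

\subsection{The upper bound}

Coning off the boundary of $K$ gives a triangulated sphere, in which all links are
homology spheres. By the Dehn--Sommerville relations, a homology $(e-1)$-sphere
with $n$ vertices has $O(n^{\lfloor e/2\rfloor})$ facets~\cite{Sta96}. Consequently,
if $K$ has $n$ vertices, then each vertex lies in $O(n^{\lfloor d/2\rfloor})$ facets
and each edge in $O(n^{\lfloor(d-1)/2\rfloor})$ facets.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:vertices}]
  Suppose $d$ is odd. Take the labelling of Observation~\ref{obs:max} and change it
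  on $\sigma$ so that $\sigma$ becomes rainbow. All rainbow facets but at most one
  contain a vertex of $\sigma$, so there are $O(n^{(d-1)/2})$ of them.

  Now suppose $d$ is even, and let $T=K_{\{1,2,3\}}$. Two disjoint connected
  subgraphs of $T$ cannot both meet all three sides of this triangle. Otherwise, add
  a vertex joined to each side and a fourth vertex joined to these three; the result
  would be a planar graph with a $K_{3,3}$ minor.

  By the theorem of Lipton and Tarjan~\cite{LT79}, deleting at most $\sqrt{8p}$
  suitable vertices from a planar graph with $p$ vertices leaves components with at
  most $2p/3$ vertices each. Apply it to $T$, and then repeatedly to the unique
  component meeting all three sides, as long as there is one. We obtain a set $Z$ of
  $O(\sqrt n)$ vertices such that each component of $T-Z$ misses a side.

  If a component misses the side opposite to $v_i$, then $i$ is in the list of each
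  of its vertices. Choose one such $i$ for each component and use it as the label of
  the whole component. Label all other vertices $u$ by $\max L(u)$, which is at least
  $4$ outside $T$. Finally, change the labels on $\sigma$ so that it becomes rainbow.

  In a rainbow facet, the three vertices labelled $1,2,3$ lie in $T$ or in $\sigma$.
  At most one of them is outside $Z\cup\sigma$: two such vertices would be adjacent
  in the induced subcomplex $T$, and would have the same label. Hence every rainbow
  facet contains an edge with both ends in $Z\cup\sigma$. By planarity there are
  $O(\sqrt n)$ such edges, and each lies in $O(n^{(d-2)/2})$ facets.
\end{proof}

\subsection{The lower bound}

By Section~\ref{sec:main} and Observation~\ref{obs:cone}, it remains to treat
$d=2k+1$ with $k\geq2$. Let $\mathcal A$ be the set of edges of $\sigma$, and put
$t=|\mathcal A|=\binom{d+1}2$. For every $j\in[k]$ and every $W\subseteq[d+1]$ of
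size $2j+2$, we take the following blocks, said to have \emph{level} $j$ and
\emph{support} $W$:
\begin{itemize}
  \item if $j\geq3$, a single block;
  \item if $j=2$, a block $E_{W,\alpha}$ for each $\alpha\in[t^2]$;
  \item if $j=1$, a block $E_{W,\varphi}$ for each map
    $\varphi:[t^2]\to\mathcal A$.
\end{itemize}
A \emph{chain} is a non-empty set of blocks with strictly nested supports; we
identify it with the union of these blocks. A chain $C$ is \emph{full} if it has $k$
blocks. It then contains blocks $E_{W,\varphi}$ and $E_{W',\alpha}$ of levels $1$ and
$2$, and we put $A(C)=\varphi(\alpha)$. Let $Y$ consist of $\sigma$, $\tau$, the
following simplices, and all their faces:
\begin{itemize}
  \item[(Y1)] $C\cup w_{\ov W}+w_a$, where $C$ is a chain with largest support $W$,
    and $a\in W$;
  \item[(Y2)] $C\cup A$, where $C$ is a chain that is not full, and
    $A\in\mathcal A$;
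  \item[(Y3)] $C\cup A(C)$, where $C$ is a full chain.
\end{itemize}

\begin{lemma}\label{lem:embed}
  The complex $Y$ has a PL embedding in $S^d$.
\end{lemma}

\begin{proof}
  Let $Y^-$ be defined like $Y$ but without (Y3). Subdivide each edge $A=ss'$ of
  $\sigma$ twice in $Y^-$, turning it into a path $sxx's'$, and put $A^*=xx'$. Obtain
  $Y^*$ by adding the simplices
  \begin{itemize}
    \item[(Y3$^*$)] $C\cup A(C)^*$, where $C$ is a full chain.
  \end{itemize}

  \begin{claim}
    If $Y^*$ has a PL embedding in $S^d$, then so does $Y$.
  \end{claim}

  Undo the subdivisions in reverse order, by contracting $x$ onto $s$ and $x'$ onto
  $s'$. This turns $Y^*$ into $Y$, so by Lemma~\ref{lem:contract} it suffices to check
  the link condition. At each step, the complex consists of a subdivision $Z$ of
  $Y^-$ and the images of the simplices (Y3$^*$). We contract a vertex $u$ onto a
  vertex $s$, where the last subdivision in $Z$ placed $u$ on an edge $sy$. The images
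  of (Y3$^*$) that contain $u$ have the form $C+u+y$.

  Let $\rho\in\lk(s)\cap\lk(u)$. Then $y\notin\rho$, since $sy$ is not an edge. If
  $\rho+u\in Z$, it follows that $\rho+u+s\in Z$. Otherwise $\rho$ is contained in a
  full chain $C$ such that $C+u+y$ is a simplex. If $\rho$ met every block of $C$, then
  $\rho+s$ would not be a simplex. So $\rho$ misses a block of $C$, and
  $\rho+u+s\in Z$ by (Y2). The claim follows.

  \medskip
  We now realise $Y^*$ as a simplicial fan in $\RR^{d+1}$. Its intersection with the
  boundary of a cube centred at the origin will give the PL embedding. Let
  $e_1,\ldots,e_{d+1}$ be the standard basis, and put $w_i=-e_i$. For a block $E$ with
  support $W$, choose generic vectors $p_E,q_E$ among those vanishing outside $W$, with
  $p_E$ positive on $W$. Place the ends of $E$ at $p_E\pm\varepsilon q_E$, where
  $\varepsilon>0$ will be chosen last and sufficiently small.

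  To place $\sigma$, take a linear hyperplane $H$ that strictly separates $e_1$ from all
  the vectors $p_E$. Choose a positive vector $z\in H$ outside each of the subspaces
  spanned by one vector $e_a$ and the vectors $p_E$ of one chain; these subspaces have
  dimension at most $k+1<d$. Let $\sigma$ be a small and very flat pyramid near $z$, with
  its base in $H$ and its apex over the centre of the base, on the side of the vectors
  $p_E$. Then perturb its vertices generically. The vertices of $\sigma$ are positive
  vectors, and we have:
  \begin{itemize}
    \item[(i)] the cone over $\sigma$ meets the above subspaces only in $0$;
    \item[(ii)] for every $A\in\mathcal A$, some linear functional is non-negative on
      $\sigma$, zero on $A$, and negative on all $p_E$.
  \end{itemize}
  For (ii), use a facet of the pyramid that contains both $A$ and the apex. Finally, for
  $A=ss'$, put $m_A=s+s'$ and place the ends of $A^*$ at $m_A\pm\varepsilon(s-s')$.

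  \begin{claim}
    The cones over $\sigma$, $\tau$ and the simplices \textup{(Y1)}, \textup{(Y2)},
    \textup{(Y3$^*$)} are simplicial. Any two meet in the cone spanned by their common
    vertices, together with $A^*$ if one contains $A$ and the other $A^*$.
  \end{claim}

  As $A^*$ lies in the cone over $A$, this claim gives the required fan. For two
  simplices $\rho,\rho'$ of types (Y1), (Y2) or (Y3$^*$), possibly equal, define their
  \emph{test family} to consist of:
  \begin{itemize}
    \item $p_E$ for each block $E$ in $\rho$ or $\rho'$, and $q_E$ for each block in
      both;
    \item the vertices of $\sigma$ and $\tau$ that lie in $\rho$ or $\rho'$;
    \item $m_A$ if one of the simplices contains $A^*$, except that we take the two ends
      of $A$ instead if the other contains $A$ or $A^*$.
  \end{itemize}
  Suppose the test family is linearly independent. Take a functional that is $0$ on the
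  vectors arising from both simplices, $1$ on the other vectors from $\rho$, and $-1$ on
  the other vectors from $\rho'$. For small $\varepsilon$ it separates the two cones and
  shows that they meet as claimed. For $\rho=\rho'$, independence shows that the cone is
  simplicial.

  A test family has at most two vectors $p_E,q_E$ from each level. Hall's theorem and
  genericity therefore give the following.
  \begin{itemize}
    \item[($*$)] If $J\subseteq[d+1]$ contains at least $2j$ elements of the support of
      each block of level $j$ in $\rho$ or $\rho'$, for all $j$, then the vectors
      $p_E,q_E$ of the test family are independent even when restricted to the
      coordinates in $J$.
  \end{itemize}
  With $J=W\setminus\{a\}$, this shows that the cones (Y1) are simplicial. We distinguish
  four cases.

  \emph{Case 1: both simplices are $\tau$ or of type \textup{(Y1)}.} Let a non-zero vector
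  $x$ lie in the relative interiors of the cones over their faces $\rho$ and $\rho'$. We
  must show that $\rho=\rho'$. The vector $x$ has no positive coordinate if and only if
  $\rho\subseteq\tau$, and likewise for $\rho'$, so we may assume that both faces meet
  blocks. Let $C$ be the chain of blocks met by $\rho$, and $W$ its largest support. Then
  $\rho\subseteq C\cup w_{\ov W}+w_a$ for some $a\in W$, and the set of positive
  coordinates of $x$ is $W$ or $W\setminus\{a\}$. Define $C',W',a'$ similarly for $\rho'$.

  Since $|W|$ and $|W'|$ are even, either $W=W'$ or $W\setminus\{a\}=W'\setminus\{a'\}$. In
  both cases, $J=(W\setminus\{a\})\cap(W'\setminus\{a'\})$ misses at most two elements of
  each of $W$ and $W'$. The vectors $w_i$ in the simplices $C\cup w_{\ov W}+w_a$ and
  $C'\cup w_{\ov{W'}}+w_{a'}$ vanish on $J$. By ($*$), the test family of these simplices
  is independent. So $x$ lies in a common face of their cones, and $\rho=\rho'$.

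  \emph{Case 2: one simplex is of type \textup{(Y2)} or \textup{(Y3$^*$)}, and the other is
  of one of these types or of type \textup{(Y1)} with $W=[d+1]$.} The test family has at
  most $2k+2=d+1$ vectors, since each simplex accounts for at most $k+1$. The vectors
  $p_E,q_E$, together with $w_a$ if present, are independent by ($*$) with
  $J=[d+1]\setminus\{a\}$ or $J=[d+1]$. The remaining vectors are independent linear
  combinations of the generic vertices of $\sigma$. Hence the whole family is independent.

  \emph{Case 3: one simplex is $\tau$ or of type \textup{(Y1)} with $W\neq[d+1]$, and the
  other is $\sigma$ or of type \textup{(Y2)} or \textup{(Y3$^*$)}.} Every vector in the
  first cone has a non-positive coordinate. A common point of the two cones is therefore
  zero, or lies in the cone over the chain of the second simplex. This chain is a face of a
  simplex (Y1), so Case~1 applies.

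  \emph{Case 4: one simplex is $\sigma$, and the other is of type \textup{(Y2)},
  \textup{(Y3$^*$)}, or \textup{(Y1)} with $W=[d+1]$.} For small $\varepsilon$, the first
  two types are settled by (ii), and the last by (i).

  This proves the claim, and with it the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:vertices}]
  Along the path that replaces a block with support $W$ in $Y_N$, repeat the lists
  $W\setminus\{a\}$, $a\in W$, periodically. If a simplex $\rho$ consists of path vertices,
  the blocks involved form a chain. If $W$ is its largest support, then $L(\rho)$ is $W$ or
  $W\setminus\{a\}$ for some $a$. So the lists are admissible by (Y1), and
  Proposition~\ref{prop:template} gives a triangulation $K$ with $O(N)$ vertices.

  Consider a Sperner labelling of $K$ in which $\sigma$ is rainbow. No label belongs to all
  the lists of a period, so each period contains an edge with two different labels. Hence,
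  for each block $E$, we can fix a pair $\pi(E)$ of labels from its support that appears on
  $\Omega(N)$ edges of its path.

  We choose a full chain from the top down. Put $W_k=[d+1]$. For $j=k,\ldots,3$, let $E_j$
  be the block with support $W_j$, and put $W_{j-1}=W_j\setminus\pi(E_j)$. There are $t$
  pairs of labels, so there is a set $I\subseteq[t^2]$ of size $t$ such that all the blocks
  $E_{W_2,\alpha}$ with $\alpha\in I$ have the same pair $\pi$. Put $W_1=W_2\setminus\pi$,
  choose $\varphi$ with $\varphi(I)=\mathcal A$, and let $E_1=E_{W_1,\varphi}$. Let $A$ be
  the edge of $\sigma$ whose labels are $W_1\setminus\pi(E_1)$. Choose $\alpha\in I$ with
  $\varphi(\alpha)=A$, and let $E_2=E_{W_2,\alpha}$.

  The blocks $E_1,\ldots,E_k$ form a full chain $C$ with $A(C)=A$. The pairs
  $\pi(E_1),\ldots,\pi(E_k)$ and the labels of $A$ partition $[d+1]$. By (Y3), any choice of
  an edge labelled $\pi(E_j)$ from each of the $k$ paths forms a rainbow facet with $A$.
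  Therefore $r(K,\sigma)=\Omega(N^k)$.
\end{proof}

\begin{problem}
  Is $R_d(n)=\Theta(n^{(d-1)/2})$ also for even $d\geq4$?
\end{problem}

\section{Cyclic polytopes}
\label{sec:cyclic}

By Gale's evenness condition~\cite[Theorem~0.7]{Zie95}, the facets of a cyclic
$2k$-polytope with $n$ vertices are the vertex sets of the matchings with $k$ edges in the
cycle of length $n$. Rainbow facets were studied from this point of view, under the name of
completely labelled Gale strings, by Casetti, Merschen and von Stengel~\cite{CMS10}; see
also~\cite{VS}. The pattern of labels in the last case of the next proof is reminiscent of a
labelling of Morris~\cite{Mor94}.

Call a matching \emph{rainbow} if the vertices it covers have distinct labels. A cycle of
length $2$ consists of two parallel edges.

\begin{lemma}\label{lem:matchings}
  Let $M$ and $M'$ be distinct matchings with $k\geq1$ edges in a cycle. There is a labelling
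  of the vertices with $2k$ labels such that $M$ and $M'$ are the only rainbow matchings with
  $k$ edges, and each vertex covered by both has a label that is used nowhere else.
\end{lemma}

\begin{proof}
  We use induction on the length $n$ of the cycle. If $n=2k$, give all vertices different
  labels. If $k=1$, deleting the edges of $M$ and $M'$ leaves two paths, which we label $1$
  and $2$. So let $k\geq2$ and $n>2k$. Call a vertex \emph{double} if both matchings cover
  it, and an edge \emph{free} if it is in neither. A rainbow matching with $k$ edges uses
  every label.

  \emph{Case 1: two adjacent vertices $p,q$ are double.} Replace the path $apqb$ in the cycle
  by an edge $ab$. The matchings with $k$ edges that cover $p$ and $q$ correspond bijectively
  to the matchings with $k-1$ edges in the shorter cycle: delete $pq$, or replace $ap$ and
  $qb$ by $ab$. Apply induction to the images of $M$ and $M'$, and give $p$ and $q$ two new
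  labels.

  From now on, assume that Case~1 does not apply. Then $M\cap M'=\emptyset$, so no double
  vertex is incident with a free edge.

  \emph{Case 2: there is a free edge $uv$ such that neither matching covers both $u$ and $v$.}
  Contract $uv$, apply induction, and give both $u$ and $v$ the label of the contracted
  vertex. A rainbow matching covers at most one of them, so it is also a rainbow matching of
  the shorter cycle.

  \emph{Case 3: the ends of each free edge are both covered by $M$ or both covered by $M'$.}
  Some edge joins a vertex $q$ covered by $M$ to a vertex not covered by $M$. Whether this
  edge is free or in $M'$, the vertex $q$ is double. Let $x_1,x_2,x_3,q,x_4,x_5,x_6$ be
  consecutive vertices, with $x_3q\in M$ and $qx_4\in M'$. As $x_3$ is not double, $x_2x_3$ is
  free, and hence $x_1x_2\in M$. Similarly, $x_4x_5$ is free and $x_5x_6\in M'$. Thus $x_2,x_3$
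  are covered only by $M$, and $x_4,x_5$ only by $M'$. In particular $n\geq6$, although
  possibly $x_1=x_6$.

  Contract the path $x_2x_3qx_4x_5$ to a vertex $z$. Each of the two matchings loses one edge,
  and $z$ is double. By induction we obtain a labelling in which $z$ has a label $b$ used
  nowhere else. With two new labels $c$ and $e$, label $x_2,x_3,q,x_4,x_5$ by $c,b,e,c,b$. Both
  $M$ and $M'$ are rainbow, and all double vertices have labels of their own.

  Let $F$ be a rainbow matching with $k$ edges. It covers $q$. If $x_3q\in F$, then $F$ does not
  cover $x_5$, and hence does not cover $x_4$. Label $c$ must be supplied by $x_2$, so
  $x_1x_2\in F$. Now $F\setminus\{x_3q\}$ gives a rainbow matching of the shorter cycle that
  contains $x_1z$, and therefore $F=M$. Symmetrically, $qx_4\in F$ implies $F=M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
  Let $K$ arise from a cyclic $(d+1)$-polytope by deleting the facet $\tau$. It suffices to
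  label the vertices of the polytope with $d+1$ labels so that $\sigma$ and $\tau$ are its only
  rainbow facets. Indeed, the vertices of $\tau$ are the corners of $K$ and all other vertices
  are interior, so a permutation of the labels then gives a Sperner labelling.

  If $d+1=2k$, such a labelling is provided by Lemma~\ref{lem:matchings}. If $d+1=2k-1$, insert
  a new vertex $\infty$ between the last and the first vertex of the polytope. By Gale's
  condition, $\rho$ is a facet if and only if $\rho+\infty$ is the vertex set of a matching with
  $k$ edges in the resulting cycle. Apply Lemma~\ref{lem:matchings} to the matchings
  corresponding to $\sigma$ and $\tau$. Both cover $\infty$, so its label is used nowhere else,
  and deleting $\infty$ leaves the required labelling with $2k-1$ labels.
\end{proof}

\end{document}
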